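\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mb}{\mathcal{B}}
\newcommand{\des}{{\rm des}}
\newcommand{\lrf}[1]{\lfloor #1\rfloor}
\newcommand{\lrc}[1]{\lceil #1\rceil}

\title{Nakajima polytopes, flow polytopes and gamma-positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Ehrhart analogue of Gal's conjecture, stated by Ferroni and Higashitani, says that a Gorenstein polytope with a regular unimodular flag triangulation has a $\gamma$-positive $h^*$-polynomial. We prove it for all Nakajima polytopes, the class that recently supplied counterexamples to conjectures of Stanley and Brenti. It follows that every Gorenstein flow polytope with nonnegative netflow has a $\gamma$-positive $h^*$-polynomial, and that Gal's conjecture holds for the support $\tau$-tilting complex of every $\tau$-tilting finite gentle algebra. The proof rests on an addition formula for a context-free grammar on three letters, and it gives partial $\gamma$-expansions for some polytopes that are not Gorenstein. We also show that the Eulerian polynomial of a poset whose maximal chains have two consecutive sizes is alternatingly increasing, and hence unimodal.
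\end{abstract}

\maketitle

\section{Introduction}

Ma, Ma, Yeh and Yeh~\cite{MMYY} studied Eulerian polynomials that are not symmetric by writing them as sums of $\gamma$-positive pieces with different centres. The pieces come from a change of grammar, and the inequalities among the coefficients come from comparing the centres. We carry this method over to lattice point enumeration and use it to prove Gal-type conjectures for several families of polytopes and spheres.

Let $f(x)=\sum_{i=0}^sf_ix^i$ have degree $s$. It is {\it unimodal} if its coefficients first weakly increase and then weakly decrease. It is {\it alternatingly increasing} if
$$f_0\leqslant f_s\leqslant f_1\leqslant f_{s-1}\leqslant\cdots\leqslant f_{\lrc{s/2}},$$
and it is {\it $\gamma$-positive} if it is a nonnegative combination of the polynomials $x^j(1+x)^{s-2j}$. Each of the last two properties implies the first. Gal~\cite{Gal} conjectured that the $h$-polynomial of every flag simplicial sphere is $\gamma$-positive; see~\cite{Ath} for a survey.

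Let $P\subset\R^d$ be a lattice polytope of dimension $d$, and let $C=C(P)\subset\R^{d+1}$ be the cone over $\{1\}\times P$, with interior $C^\circ$. The first coordinate $t(m)$ of a point $m$ is its {\it height}. The {\it $h^*$-polynomial} $h^*(P;x)=\sum_ih_i^*x^i$ is defined by the first of the following identities, and the second is Ehrhart reciprocity:
\begin{equation}\label{ehr}
\sum_{m\in C\cap\z^{d+1}}x^{t(m)}=\frac{h^*(P;x)}{(1-x)^{d+1}},\qquad
\sum_{m\in C^\circ\cap\z^{d+1}}x^{t(m)}=\frac{x^{d+1}h^*(P;1/x)}{(1-x)^{d+1}}.
\end{equation}
Each facet of $C$ is cut out by a unique primitive integer linear form that is nonnegative on $C$. The value of this form at $m$ is the {\it distance} from $m$ to the facet. The polytope is {\it Gorenstein of index $r$} if some lattice point of height $r$ has distance $1$ from every facet.

Gorenstein polytopes have unimodal $h^*$-polynomials when they have a regular unimodular triangulation~\cite{BR}, and more generally when they have the integer decomposition property~\cite{APP}. For flag triangulations more is expected.

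\begin{conjecture}[{\cite[Conjecture~3.28]{FH}}]\label{conj}
If a Gorenstein polytope $P$ has a regular unimodular flag triangulation, then $h^*(P;x)$ is $\gamma$-positive.
\end{conjecture}

The corresponding statement for arbitrary Koszul Gorenstein algebras is false~\cite{DV}. The best known case of the conjecture is due to Br\"and\'en, who strengthened a unimodality theorem of Reiner and Welker~\cite{RW}.

\begin{proposition}[\cite{Br04}]\label{branden}
If all maximal chains of a finite poset have the same size, then the $h^*$-polynomial of its order polytope is $\gamma$-positive.
\end{proposition}

Another standard source of flag triangulations is the following class, which arose in the classification of toric complete intersections~\cite{Nak}.

\begin{definition}\label{defnak}
Let $P_0$ be a point. For $1\leqslant i\leqslant d$, let $\ell_i$ be a nonzero affine function with integer coefficients that is nonnegative on $P_{i-1}\subset\R^{i-1}$, and set
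$$P_i=\{(y,y_i):~y\in P_{i-1},~0\leqslant y_i\leqslant\ell_i(y)\}.$$
A polytope that is lattice equivalent to such a $P_d$ is a Nakajima polytope.
\end{definition}

Every Nakajima polytope has a regular unimodular flag triangulation~\cite[Corollary~2.9]{HPPS}. Ferroni recently used this class to disprove a unimodality conjecture attributed to Stanley and a log-concavity conjecture of Brenti.

\begin{proposition}[\cite{Fer}]\label{ferroni}
There are Nakajima polytopes whose $h^*$-polynomials are not unimodal, and Gorenstein Nakajima polytopes whose $h^*$-polynomials are not log-concave.
\end{proposition}

These examples are Cayley sums of rectangular prisms. It is natural to test Conjecture~\ref{conj} on them, and it is reported in~\cite{Fer} that such Cayley sums give no counterexample. Our first main result settles the conjecture for the whole class.

\begin{theorem}\label{thm1}
The $h^*$-polynomial of every Gorenstein Nakajima polytope is $\gamma$-positive.
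\end{theorem}

By Proposition~\ref{ferroni}, the conclusion cannot be strengthened to real-rootedness. We derive Theorem~\ref{thm1} from our second main result, which allows $\gamma$-positive pieces with different centres.

\begin{theorem}\label{thm2}
Let $P$ be a Nakajima polytope of dimension $d$.

{\it $(i)$} Suppose that some lattice point of height $\rho$ has distance $1$ or $2$ from every facet of $C(P)$. Then $h^*(P;x)$ is a nonnegative combination of polynomials $x^j(1+x)^b$ with $2j+b\geqslant d+1-\rho$.

{\it $(ii)$} Suppose that some lattice point of height $\sigma$ has distance $0$ or $1$ from every facet of $C(P)$. Then $h^*(P;x)$ is a nonnegative combination of polynomials $x^j(1+x)^b$ with $2j+b\leqslant d+1-\sigma$.

{\it $(iii)$} Suppose that both points exist, and put $s=d+1-\rho$. If $\rho-\sigma\leqslant3$, then $h^*(P;x)$ is unimodal. If $\rho-\sigma=1$, then
$$h^*_{s+1}\leqslant h^*_0\leqslant h^*_s\leqslant h^*_1\leqslant h^*_{s-1}\leqslant\cdots\leqslant h^*_{\lrc{s/2}}.$$
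\end{theorem}

Both theorems are proved in Section~\ref{sec2}. In Section~\ref{sec3} we obtain the $\gamma$-positivity of Gorenstein flow polytopes. In Section~\ref{sec4} we prove Gal's conjecture for the non-kissing complexes of gentle algebras. In Section~\ref{sec5} we extend Theorem~\ref{thm2} to order polytopes and get a new case of the unimodality problem for Eulerian polynomials of posets. We do not settle Conjecture~\ref{conj} or Gal's conjecture in general.

Several ingredients of the proof have earlier sources. The expansion in Theorem~\ref{thm2}$(ii)$ is a partial $\gamma$-expansion in the sense of~\cite{MMY,MMYY}, and our grammar extends the one used there. Counting points in a coset of $2\z^{d+1}$ is a geometric version of the shift by the rank function in~\cite{Br04}. Lemma~\ref{hadamard} is a version, for pieces with different centres, of the theorem of Br\"and\'en, Ferroni and Jochemko~\cite{BFJ} that Hadamard products preserve $\gamma$-positivity. The main new tool is the addition formula in Lemmas~\ref{split} and~\ref{addition}.

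\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}\label{sec2}

Consider the three power series
$$H=\frac{z}{1-z^2},\qquad Y=\frac{2z^2}{1-z^2},\qquad Z=\frac{1+z^2}{1-z^2},$$
which we call {\it letters}. They satisfy
\begin{equation}\label{rel}
Z=Y+1,\qquad Z^2=1+4H^2,\qquad 2YZ=Y^2+4H^2.
\end{equation}
The operator $D=z\frac{\mathrm{d}}{\mathrm{d}z}$ acts on them as the formal derivative of the context-free grammar (see~\cite{Chen})
$$\{H\rightarrow ZH,~Y\rightarrow4H^2,~Z\rightarrow4H^2\}.$$
After the change of grammar $u=Z$, $v=H^2$, the operator $D/2$ acts by $u\rightarrow2v$ and $v\rightarrow uv$. These are the rules that generate the $\gamma$-coefficients of the Eulerian polynomials in~\cite{MMY,MMYY}. Put $H^*=Z$ and $Y^*=Z^*=4H$, so that $D(X)=X^*H$ for every letter $X$.

For $k\geqslant1$, let $\mb_k$ be the set of nonnegative linear combinations of the monomials $H^aZ^bY^c$ with $a+b+c=k$, other than $Z^k$. Series in $\mb_k$ have no constant term. A monomial of degree $i$ times an element of $\mb_k$ lies in $\mb_{i+k}$. Every monomial is an even or an odd function of $z$, so $\mb_k$ contains the even part and the odd part of each of its elements.

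Write $F[m]$ for the coefficient of $z^m$ in $F$, and write $F\otimes G=F(z_1)G(z_2)$. Define
$$\Delta F=\frac{z_1+z_2}{z_1-z_2}\left(F(z_1)-F(z_2)\right).$$
Applying $\Delta$ to the powers of $z$, we see that for $n\geqslant1$,
\begin{equation}\label{coef}
[z_1^mz_2^n]\,\Delta F=\begin{cases}2F[m+n],&\text{if $m\geqslant1$};\\ F[n],&\text{if $m=0$}.\end{cases}
\end{equation}

\begin{lemma}\label{split}
Let $M=X_1X_2\cdots X_k$ be a product of letters. Put $L_i=X_1\cdots X_{i-1}$ and $R_i=X_{i+1}\cdots X_k$. Then
\begin{equation}\label{delta}
\Delta M=M\otimes Z-1\otimes ZM+\sum_{i=1}^k\left(L_iX_i^*\otimes HR_i+L_i\otimes X_i^*HR_i\right).
\end{equation}
\end{lemma}
\begin{proof}
A direct calculation gives
$$\Delta H=H\otimes Z+Z\otimes H,\qquad \Delta Y=\Delta Z=4H\otimes H+Z\otimes Z-1\otimes1.$$
By the first two relations in~\eqref{rel}, all three formulas take the form
$$\Delta X=X\otimes Z-1\otimes ZX+X^*\otimes H+1\otimes X^*H.$$
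Substitute this into the identity $\Delta M=\sum_i(L_i\otimes R_i)\,\Delta X_i$. The differences $L_iX_i\otimes ZR_i-L_i\otimes ZX_iR_i$ telescope to $M\otimes Z-1\otimes ZM$, and~\eqref{delta} follows.
\end{proof}

\begin{lemma}\label{addition}
For each $F\in\mb_k$ there are finitely many pairs $(F',F'')$, each lying in $\mb_i\times\mb_{k+1-i}$ for some $1\leqslant i\leqslant k$, such that
$$F[m+n]=\sum F'[m]F''[n]\qquad\text{for all $m,n\geqslant1$}.$$
\end{lemma}
\begin{proof}
We may take $F$ to be a monomial, ordered so that $X_1\neq Z$. Extract the coefficient of $z_1^mz_2^n$ from~\eqref{delta}. The two terms with left factor $1$ contribute nothing. Every other term has a positive coefficient, and the degrees of its two factors add up to $k+1$. Its left factor contains $X_1$ or equals $X_1^*$, and its right factor contains $H$ or equals $Z$. Hence each factor lies in some $\mb_i$ or equals $Z$. Since $Z[m]=Y[m]$ for $m\geqslant1$, a factor equal to $Z$ may be replaced by $Y$. The lemma now follows from~\eqref{coef}.
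\end{proof}

The {\it Hadamard product} of $F$ and $G$ is $F\odot G=\sum_mF[m]G[m]z^m$.

\begin{lemma}\label{hadamard}
If $F\in\mb_k$ and $G\in\mb_l$, then $F\odot G\in\mb_{k+l-1}$.
\end{lemma}
\begin{proof}
We use induction on $k$, for all $l$ at once. The case $k=1$ holds because $H\odot G$ is the odd part of $G$ and $Y\odot G$ is twice its even part. Let $k\geqslant2$. By linearity and the third relation in~\eqref{rel}, we may assume that $F$ is a monomial of one of the following two kinds.

\begin{itemize}
\item[\rm ($c_1$)] At least two letters of $F$ differ from $Z$. Then $F=XM$ with $X\in\{H,Y\}$ and $M\in\mb_{k-1}$. Applying Lemma~\ref{addition} to $G$, we get
$$F\odot G=\sum_{m,n\geqslant1}X[m]M[n]G[m+n]z^{m+n}=\sum(X\odot G')(M\odot G'').$$
If $G'\in\mb_i$, then $X\odot G'\in\mb_i$, and $M\odot G''\in\mb_{k+l-1-i}$ by induction.

\item[\rm ($c_2$)] $F=ZM$ with $M=HZ^{k-2}$. Since $F$ is odd, we may assume that $G$ is an odd monomial, and order it so that its first letter is $H$. In~\eqref{delta} for $G$, the two terms with left factor $1$ then cancel. Thus $\Delta G=\sum G'\otimes G''$, where $G'$ and $G''$ are positive multiples of monomials of degrees $i$ and $l+1-i$ for some $1\leqslant i\leqslant l$. For even $m\geqslant0$ and $n\geqslant1$, the coefficient in~\eqref{coef} equals $Z[m]G[m+n]$. Therefore
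$$F\odot G=\sum_{G'\text{ even}}G'\cdot(M\odot G'').$$
The term $G\otimes Z$ does not occur here, because $G$ is odd. In every other term $G''$ contains $H$, so $M\odot G''\in\mb_{k+l-1-i}$ by induction.
\end{itemize}
In both cases every summand lies in $\mb_{k+l-1}$.
\end{proof}

We now turn to polytopes. Keep the notation of Definition~\ref{defnak}, put $C_i=C(P_i)$, and regard $\ell_i$ as a linear form in $t,y_1,\ldots,y_{i-1}$. Set $\overline{y}_i=\ell_i-y_i$. We call
$$t,~y_1,~\overline{y}_1,~\ldots,~y_i,~\overline{y}_i$$
the {\it slacks} of $C_i$. The interior $C_i^\circ$ is the set on which all these slacks are positive.

\begin{lemma}\label{slack}
Every integer linear form that is nonnegative on $C_i$ is a nonnegative integer combination of the slacks of $C_i$.
\end{lemma}
\begin{proof}
This is clear for $i=0$. For $i\geqslant1$, write the form as $\phi=\phi'+cy_i$, where $\phi'$ does not involve $y_i$. Restricting $\phi$ to $y_i=0$ and to $y_i=\ell_i$ shows that $\phi'$ and $\phi'+c\ell_i$ are both nonnegative on $C_{i-1}$. If $c\geqslant0$, apply induction to $\phi'$. If $c<0$, write $\phi=(\phi'+c\ell_i)+|c|\,\overline{y}_i$ and apply induction to $\phi'+c\ell_i$.
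\end{proof}

For a lattice polytope $P$ of dimension $d$ and a point $p\in\z^{d+1}$, define
$$S_p(z)=\sum_{m\in C^\circ\cap(p+2\z^{d+1})}z^{t(m)}.$$

\begin{proposition}\label{coset}
If $P$ is a Nakajima polytope of dimension $d$, then $S_p\in\mb_{d+1}$ for every $p\in\z^{d+1}$.
\end{proposition}
\begin{proof}
Call a function on $C_i^\circ\cap\z^{i+1}$ {\it admissible of order $k$} if it is a finite sum of products
$$m\mapsto\prod_\lambda F_\lambda[\lambda(m)],$$
where $\lambda$ runs over the slacks of $C_i$, $F_\lambda\in\mb_{k_\lambda+1}$ and $\sum_\lambda k_\lambda=k$. The series $H$, $Y/2$ and $H+Y/2$ lie in $\mb_1$. Their coefficients are the indicator functions of the odd positive integers, the even positive integers and all positive integers, respectively. So a slack may be omitted from a product, and the indicator function of $p+2\z^{d+1}$ is admissible of order $0$ on $C_d^\circ$. We need three facts.

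\begin{itemize}
\item[\rm ($a$)] A product of admissible functions is admissible, and the orders add. This is Lemma~\ref{hadamard}, applied to each slack.

\item[\rm ($b$)] If $W\in\mb_{k+1}$, then $m\mapsto W[\ell_i(m)]$ is admissible of order $k$ on $C_{i-1}^\circ$. Indeed, by Lemma~\ref{slack}, the form $\ell_i$ is a nonempty sum of slacks of $C_{i-1}$, possibly with repetitions. All of them are positive on $C_{i-1}^\circ$, so we can apply Lemma~\ref{addition} repeatedly and then use~$(a)$.

\item[\rm ($c$)] Summing an admissible function of order $k$ on $C_i^\circ$ over the coordinate $y_i$ gives an admissible function of order $k+1$ on $C_{i-1}^\circ$. To see this, consider one product, and let $F\in\mb_{e+1}$ and $G\in\mb_{f+1}$ be attached to $y_i$ and $\overline{y}_i$. The other factors do not depend on $y_i$, and
$$\sum_{0<y_i<\ell_i}F[y_i]\,G[\ell_i-y_i]=(FG)[\ell_i].$$
Since $FG\in\mb_{e+f+2}$, the right side is admissible of order $e+f+1$ by~$(b)$. Now use~$(a)$.
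\end{itemize}

Start with the indicator function of $p+2\z^{d+1}$ and sum over $y_d,y_{d-1},\ldots,y_1$ in turn. By~$(c)$, the function $t\mapsto S_p[t]$ is admissible of order $d$ on $C_0^\circ$. The only slack of $C_0$ is $t$, so $S_p\in\mb_{d+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Proposition~\ref{coset}, for every $p$ there are numbers $\mu_{a,b,c}\geqslant0$ such that
\begin{equation}\label{expand}
(1-z^2)^{d+1}S_p(z)=\sum_{a+b+c=d+1}\mu_{a,b,c}\,z^{a+2c}(1+z^2)^b.
\end{equation}

$(i)$ Let $p$ be the given point. Its distances from the facets are $1$ or $2$, so for a lattice point $m$ we have $p+2m\in C^\circ$ if and only if $m\in C$. By~\eqref{ehr}, the left side of~\eqref{expand} is $z^\rho h^*(P;z^2)$. Hence
$$h^*(P;x)=\sum\mu_{a,b,c}\,x^{j}(1+x)^b,\qquad j=\frac{a+2c-\rho}{2}.$$
No cancellation is possible in this sum, so $j$ is a nonnegative integer whenever $\mu_{a,b,c}>0$. Moreover, $2j+b=d+1-\rho+c$.

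$(ii)$ Let $p$ be the given point. Now $2m-p\in C^\circ$ if and only if $m\in C^\circ$. By~\eqref{ehr}, the left side of~\eqref{expand} is $z^{2d+2-\sigma}h^*(P;z^{-2})$. Replacing $z$ by $1/z$, we obtain
$$h^*(P;x)=\sum\mu_{a,b,c}\,x^{j}(1+x)^b,\qquad j=\frac{a-\sigma}{2}.$$
Again $j$ is a nonnegative integer whenever $\mu_{a,b,c}>0$, and $2j+b=d+1-\sigma-c$.

$(iii)$ The coefficient of $x^i$ in $x^j(1+x)^b$ is a weakly decreasing function of the distance from $i$ to the centre $j+b/2$. The centres in~$(i)$ are at least $s/2$. Therefore $h_0^*\leqslant\cdots\leqslant h^*_{\lrc{s/2}}$, and $h_i^*\leqslant h^*_{s-i}$ for $2i\leqslant s$. Put $s'=d+1-\sigma$. The centres in~$(ii)$ are at most $s'/2$. Therefore the coefficients weakly decrease from the index $\lrf{s'/2}$ on, and $h^*_{s'-i}\leqslant h_i^*$ for $2i\leqslant s'$.

If $s'\leqslant s+3$, then $\lrf{s'/2}\leqslant\lrc{s/2}+1$, which gives unimodality. If $s'=s+1$, then the two families of inequalities together form the stated chain.
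\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $P$ have index $r$, and put $s=d+1-r$. Parts $(i)$ and $(ii)$ of Theorem~\ref{thm2} both apply, with $\rho=\sigma=r$. For any nonnegative combination of polynomials $x^j(1+x)^b$, the logarithmic derivative at $x=1$ is a weighted average of their centres, with positive weights on the terms that occur. By~$(ii)$, this number is at most $s/2$ for $h^*(P;x)$. In the expansion given by~$(i)$, every centre is at least $s/2$. Hence every term that occurs in that expansion has $2j+b=s$. Since $h_0^*=1$, the degree is $s$, and the expansion shows that $h^*(P;x)$ is $\gamma$-positive.
\end{proof}

\section{Gorenstein flow polytopes}\label{sec3}

\subsection{Triangular systems}

Our applications use the following description of Nakajima polytopes.

\begin{lemma}\label{triangular}
Let a finite set $E$ be partitioned into nonempty blocks $E_0,\ldots,E_n$, and let $b_v$ and $a_{v,e}$ be nonnegative integers. The set $P$ of nonnegative solutions of
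$$\sum_{e\in E_v}x_e=b_v+\sum_{u<v}\sum_{e\in E_u}a_{v,e}x_e\qquad(0\leqslant v\leqslant n)$$
is a Nakajima polytope. If the vector $(1,\ldots,1)$ lies in $rP$ for a positive integer $r$, then $P$ is Gorenstein of index $r$.
\end{lemma}
\begin{proof}
Order each block and eliminate its last variable, which is an integer affine function of the earlier ones. Every remaining variable is bounded below by $0$, and above by the right side of its equation minus the earlier variables of its block. This upper bound is nonnegative whenever the earlier inequalities hold. After deleting the variables whose upper bounds vanish identically, we have the form in Definition~\ref{defnak}.

For the second statement, each facet of $C(P)$ is given by some $x_e=0$. The form $x_e$ is then a positive integer multiple of the primitive form of that facet. So $(1,\ldots,1)$ has distance $1$ from every facet.
\end{proof}

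\subsection{The $\gamma$-positivity of flow polytopes}

Let $G$ be a directed multigraph on $\{0,1,\ldots,n+1\}$ in which every edge goes from a smaller to a larger vertex, and every vertex $v\leqslant n$ has an outgoing edge. Let $\mathbf{a}=(a_0,\ldots,a_n)$ be a vector of nonnegative integers. The {\it flow polytope} $\mathcal{F}_G(\mathbf{a})$ consists of the nonnegative weights on the edges for which the outflow at each $v\leqslant n$ exceeds the inflow by $a_v$.

For $\mathbf{a}=(1,0,\ldots,0)$, the flag triangulations of these polytopes were constructed in~\cite{DKK}, and the Gorenstein property and unimodality were studied in~\cite{vBB,BC}. If $G$ is also planar in the sense of~\cite{MMS}, then $\mathcal{F}_G(\mathbf{a})$ is an order polytope, and Proposition~\ref{branden} applies when it is Gorenstein. We do not know of an earlier $\gamma$-positivity theorem for general graphs.

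\begin{theorem}\label{thmflow}
If $\mathcal{F}_G(\mathbf{a})$ is Gorenstein, then its $h^*$-polynomial is $\gamma$-positive. In particular, this holds if there is a positive integer $r$ such that ${\rm outdeg}(v)-{\rm indeg}(v)=ra_v$ for all $v\leqslant n$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{triangular} with $E_v$ the set of edges leaving $v$, and then Theorem~\ref{thm1}.
\end{proof}

The netflow must be allowed only one sink. The polytope of $3\times3$ doubly stochastic matrices is a Gorenstein flow polytope with three sinks, and its $h^*$-polynomial $1+x+x^2$ is not $\gamma$-positive.

\begin{example}
Let $G$ have the edges $01,01,02,12,13,23,24,34,34$, and let $\mathbf{a}=(1,0,0,0)$. Then $r=3$, and for $p=(1,\ldots,1)$ the series $S_p$ counts flows with odd positive values. For odd $m$ and $n$, Lemma~\ref{split} gives
\begin{align*}
2H^2[m+n]&=(HZ)[m]\,H[n]+H[m]\,(HZ)[n],\\
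2(H^2Z)[m+n]&=(HZ)[m]\,(HZ)[n]+H[m]\,(HZ^2)[n]+4H^3[m]\,H[n].
\end{align*}
Let $w$ be the inflow at the vertex $1$. Eliminating the vertices $3,2,1$ leaves the weight
$$\tfrac12(HZ)[x_{02}]\,(H^2Z)[w]+\tfrac12H[x_{02}]\,(H^2Z^2)[w]+H^3[x_{02}]\,H^2[w].$$
The number $w$ splits into two odd parts in $w/2$ ways, so we apply $D/2$ to the factors attached to $w$ and multiply. This gives $S_p=H^3Z^3+4H^5Z$. Hence the $h^*$-polynomial is $(1+x)^3+4x(1+x)$.
\end{example}

\section{Non-kissing complexes of gentle algebras}\label{sec4}

\subsection{Basic definitions}

We follow~\cite{BDMTY,PPP}. Let $A$ be a finite-dimensional gentle algebra whose quiver $Q$ has $n\geqslant1$ vertices. The {\it fringed quiver} is obtained by attaching arrows, each with a new fringe vertex at its other end, so that every vertex of $Q$ has two incoming and two outgoing arrows. The relations are extended so that the four arrow ends at a vertex of $Q$ form two relations. We call these the two {\it sides} of the vertex. A string that passes through a vertex enters by one side and leaves by the other.

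A {\it route} is a string joining two fringe vertices, taken up to reversal. Two routes {\it kiss} if they have a common substring such that both adjacent arrows point away from it in one route and towards it in the other. A route is {\it straight} if it is a directed path; straight routes kiss nothing. The {\it non-kissing complex} $\Gamma(A)$ consists of the sets of non-straight routes in which no route kisses itself or another.

The complex $\Gamma(A)$ is isomorphic to the support $\tau$-tilting complex of $A$~\cite{BDMTY,PPP}. It is finite exactly when $A$ is representation-finite~\cite{Pla}, and it is then a flag sphere of dimension $n-1$~\cite{PPP}. These spheres include the grid associahedra and the accordion complexes of polygons.

A {\it flow} is a nonnegative function on the arrows of the fringed quiver that has equal sums over the two sides of each vertex of $Q$. Its {\it strength} is half the sum of its values on the fringe arrows. A route gives a flow of strength $1$ by counting how often it uses each arrow. We use the following form of Berggren's triangulation theorem, which extends results of~\cite{vBB,DKK}.

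\begin{proposition}[\cite{Ber}]\label{berggren}
If $A$ is representation-finite, then every integer flow is, in exactly one way, a nonnegative integer combination of the straight routes and the routes of a face of $\Gamma(A)$.
\end{proposition}

\subsection{Gal's conjecture for $\Gamma(A)$}

\begin{theorem}\label{thmgentle}
If $A$ is a $\tau$-tilting finite gentle algebra, then the $h$-polynomial of $\Gamma(A)$ is $\gamma$-positive.
\end{theorem}
\begin{proof}
Let $P$ be the set of flows of strength $1$. We first put its equations in the form of Lemma~\ref{triangular}.

Write $\overline{S}$ for the side opposite to a side $S$. Form a digraph whose nodes are the sides. For each arrow of $Q$, with ends on the sides $S$ and $T$, draw the edges $S\rightarrow\overline{T}$ and $T\rightarrow\overline{S}$. A directed cycle would give arbitrarily long strings, which is impossible because $A$ is representation-finite. So there is an injective real function $\phi$ on the sides that increases along the edges. The map $S\mapsto\overline{S}$ reverses edges. Hence $\psi(S)=\phi(S)-\phi(\overline{S})$ also increases along the edges, and $\psi(\overline{S})=-\psi(S)\neq0$.

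At each vertex, call the side with $\psi>0$ the {\it exit} and the other side the {\it entrance}. Number the vertices $1,\ldots,n$ in weakly increasing order of the value of $\psi$ at the exit. Suppose that an arrow has one end on the exit $S$ of $v$ and the other on a side $T$ of $w$. Then $\psi(\overline{T})>\psi(S)>0$, so $T$ is the entrance of $w$ and $w>v$.

Let $E_v$ consist of the two arrows at the exit of $v$, and let $E_0$ consist of the arrows with no end on an exit. These sets partition the arrows. The arrows at the entrance of $v$ lie in blocks $E_u$ with $u<v$, so the equation at $v$ has the required form, and $E_0$ is nonempty.

It remains to express the strength. For a given flow, let $\alpha$ be the total value on the fringe arrows at entrances, $\beta$ the total value on the arrows with both ends on entrances, and $\omega$ the total value on the fringe arrows at exits. Adding the equations at all vertices gives $\omega=\alpha+2\beta$. The strength is therefore $(\alpha+\omega)/2=\alpha+\beta=\sum_{e\in E_0}x_e$.

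The constant function $1$ is a flow of strength $r=\#E_0$. By Lemma~\ref{triangular}, $P$ is a Gorenstein Nakajima polytope. There are $2n+r$ arrows and $n+1$ equations, so $\dim P=n+r-1$. There are $2r$ fringe arrows and hence $r$ straight routes. By Proposition~\ref{berggren}, the Ehrhart series of $P$ is
$$\frac{1}{(1-x)^r}\sum_{F\in\Gamma(A)}\left(\frac{x}{1-x}\right)^{\#F}=\frac{h(\Gamma(A);x)}{(1-x)^{n+r}}.$$
Thus $h(\Gamma(A);x)=h^*(P;x)$, and Theorem~\ref{thm1} applies.
\end{proof}

\section{Eulerian polynomials of almost graded posets}\label{sec5}

\subsection{Basic definitions}

Let $Q$ be a poset with $d\geqslant1$ elements, naturally labelled by $1,\ldots,d$. Its {\it Eulerian polynomial} is $W_Q(x)=\sum_\pi x^{\des(\pi)}$, where $\pi$ runs over the linear extensions of $Q$. Let $\widehat{Q}$ be obtained by adding a minimum $\hat0$ and a maximum $\hat1$.

We recall some facts from~\cite{St86} and~\cite[Section~3.15]{EC1}. The polynomial $W_Q(x)$ is the $h^*$-polynomial of the order polytope of $Q$. Its degree is $d-r$, where $r$ is the largest size of a chain. The cone over the order polytope consists of the order-preserving maps $f:\widehat{Q}\rightarrow\R$ with $f(\hat0)=0$, and the height of $f$ is $f(\hat1)$. The facets correspond to the cover relations $u\lessdot v$ of $\widehat{Q}$, and the distance from $f$ to such a facet is $f(v)-f(u)$.

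The polynomial $W_Q(x)$ need not be real-rooted~\cite{Ste}, and its unimodality is a long-standing question. For graded posets it was answered in~\cite{Br04,RW}.

\subsection{An extension of Theorem~\ref{thm2}}

The next lemma is an application of the modified Foata--Strehl action of~\cite{Br08}.

\begin{lemma}\label{hop}
For a poset $B$ with $b\geqslant1$ elements, $W_B(x)$ is a nonnegative combination of polynomials $x^j(1+x)^k$ with $2j+k\leqslant b-1$.
\end{lemma}
\begin{proof}
Identify a permutation of $1,\ldots,b$ with the decreasing binary tree whose in-order reading it is. Descents correspond to nodes with a right child. Call two trees equivalent if they differ only in the sides on which the only children of some nodes are placed. In a class whose trees have $j$ nodes with two children, there are $b-1-2j$ nodes with one child.

Let $u<v$ in $B$, so that $u$ has the smaller label. If the lowest common ancestor of $u$ and $v$ has two children, then the order in which $u$ and $v$ are read is constant on the class. Otherwise that ancestor is $v$, and $u$ is read first exactly when the child of $v$ is on the left. So either the class contains no linear extension, or its linear extensions are obtained by placing certain only children on the left and the other $k\leqslant b-1-2j$ freely. In the latter case the class contributes $x^j(1+x)^k$.
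\end{proof}

\begin{proposition}\label{order}
Proposition~\ref{coset} and Theorem~\ref{thm2} also hold for order polytopes.
\end{proposition}
\begin{proof}
The proof of Theorem~\ref{thm2} used only Proposition~\ref{coset}, so it suffices to show that $S_p\in\mb_{d+1}$.

For a poset $B$ with $b$ elements, let $\Phi_B$ be the sum of $z^{\max f-\min f}$ over the strictly order-preserving maps $f:B\rightarrow2\z$, taken up to translation. The theory of $P$-partitions~\cite[Section~3.15]{EC1} gives
$$\Phi_B=\frac{z^{2(b-1)}W_B(z^{-2})}{(1-z^2)^{b-1}}.$$
A term $x^j(1+x)^k$ in Lemma~\ref{hop} contributes $H^{2j}Z^k(Y/2)^{b-1-2j-k}$. Hence $\Phi_B$ is a nonnegative combination of monomials of degree $b-1$.

The series $S_p$ counts strictly order-preserving maps $f:\widehat{Q}\rightarrow\z$ with $f(\hat0)=0$ and with prescribed parities. List the elements by increasing value and cut the list wherever the parity changes. This gives an ordered partition $(B_1,\ldots,B_l)$ of $\widehat{Q}$ into blocks of alternating parity, in which no element lies in a later block than an element above it. Given such a partition, the restrictions of $f$ to the blocks, up to translation, and the odd positive gaps between consecutive blocks can be chosen independently. Therefore
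$$S_p=\sum_{(B_1,\ldots,B_l)}H^{l-1}\Phi_{B_1}\cdots\Phi_{B_l}.$$
This is a nonnegative combination of monomials of degree $d+1$. The monomial $Z^{d+1}$ cannot occur, because $S_p$ has no constant term.
\end{proof}

\begin{theorem}\label{thmposet}
If the sizes of any two maximal chains of $Q$ differ by at most one, then $W_Q(x)$ is alternatingly increasing, and hence unimodal.
\end{theorem}
\begin{proof}
Let $r$ be the largest size of a chain. If $Q$ is graded, use Proposition~\ref{branden}. Otherwise, for $v\in\widehat{Q}$, let $f(v)$ and $g(v)$ be the largest and the smallest lengths of a saturated chain from $\hat0$ to $v$. Then $f(\hat1)=r+1$ and $g(\hat1)=r$. Two such chains can be extended to $\hat1$ in the same way, so $0\leqslant f(v)-g(v)\leqslant1$. For a cover relation $u\lessdot v$, we obtain
\begin{align*}
&f(u)+1\leqslant f(v)\leqslant g(v)+1\leqslant g(u)+2\leqslant f(u)+2,\\
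&g(u)\leqslant f(u)\leqslant f(v)-1\leqslant g(v)\leqslant g(u)+1.
\end{align*}
Thus $f$ has distance $1$ or $2$ from every facet, and $g$ has distance $0$ or $1$. By Proposition~\ref{order}, we may apply Theorem~\ref{thm2}$(iii)$ with $\rho=r+1$ and $\sigma=r$. Here $s=d-r=\deg W_Q(x)$, which gives the result.
\end{proof}

\section{Concluding remarks}

We have proved Conjecture~\ref{conj} for Nakajima polytopes, including flow polytopes with nonnegative netflow, and Gal's conjecture for the finite non-kissing complexes of gentle algebras. Both conjectures remain open in general. Conjecture~\ref{conj} would follow if the conclusion of Proposition~\ref{coset} held for every polytope with a regular unimodular flag triangulation, since the proofs of Theorems~\ref{thm1} and~\ref{thm2} use nothing else about $P$.

Two further questions are left open. One is to give a direct combinatorial interpretation of the $\gamma$-coefficients in Theorem~\ref{thmflow}, which our proof computes recursively. The other is whether Theorem~\ref{thmgentle} extends to all $\tau$-tilting finite algebras.

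\begin{thebibliography}{99}

\bibitem{APP} K.A. Adiprasito, S. Papadakis, V. Petrotou, Lattice polytopes and semigroup algebras: generic Lefschetz properties and Parseval--Rayleigh identities, arXiv:2509.14152.

\bibitem{Ath} C.A. Athanasiadis, Gamma-positivity in combinatorics and geometry, \textit{S\'em. Lothar. Combin.}, 77 (2018), Article B77i.

\bibitem{vBB} M. von Bell, B. Braun, K. Bruegge, D. Hanely, Z. Peterson, K. Serhiyenko, M. Yip, Triangulations of flow polytopes, ample framings, and gentle algebras, \textit{Selecta Math. (N.S.)}, 30 (2024).

\bibitem{Ber} J. Berggren, Flows on gentle algebras, preprint, 2025.

\bibitem{Br04} P. Br\"and\'en, Sign-graded posets, unimodality of $W$-polynomials and the Charney--Davis conjecture, \textit{Electron. J. Combin.}, 11(2) (2004), R9.

\bibitem{Br08} P. Br\"and\'en, Actions on permutations and unimodality of descent polynomials, \textit{European J. Combin.}, 29 (2008), 514--531.

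\bibitem{BFJ} P. Br\"and\'en, L. Ferroni, K. Jochemko, Preservation of inequalities under Hadamard products, preprint, 2024.

\bibitem{BC} B. Braun, A. Cornejo, Equatorial flow triangulations of Gorenstein flow polytopes, preprint, 2024.

\bibitem{BR} W. Bruns, T. R\"omer, $h$-vectors of Gorenstein polytopes, \textit{J. Combin. Theory Ser. A}, 114 (2007), 65--76.

\bibitem{BDMTY} T. Br\"ustle, G. Douville, K. Mousavand, H. Thomas, E. Y{\i}ld{\i}r{\i}m, On the combinatorics of gentle algebras, \textit{Canad. J. Math.}, 72 (2020), 1551--1580.

\bibitem{Chen} W.Y.C. Chen, Context-free grammars, differential operators and formal power series, \textit{Theoret. Comput. Sci.}, 117 (1993), 113--129.

\bibitem{DV} A. D'Al\`i, L. Venturello, Koszul Gorenstein algebras from Cohen--Macaulay simplicial complexes, \textit{Int. Math. Res. Not. IMRN}, 2023.

\bibitem{DKK} V.I. Danilov, A.V. Karzanov, G.A. Koshevoy, Coherent fans in the space of flows in framed graphs, \textit{DMTCS Proc.}, FPSAC 2012, 481--490.

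\bibitem{Fer} L. Ferroni, Unimodality shenanigans in Ehrhart theory, arXiv:2609.10513.

\bibitem{FH} L. Ferroni, A. Higashitani, Examples and counterexamples in Ehrhart theory, \textit{EMS Surv. Math. Sci.}, 2024.

\bibitem{Gal} \'S.R. Gal, Real root conjecture fails for five- and higher-dimensional spheres, \textit{Discrete Comput. Geom.}, 34 (2005), 269--284.

\bibitem{HPPS} C. Haase, A. Paffenholz, L.C. Piechnik, F. Santos, Existence of unimodular triangulations---positive results, \textit{Mem. Amer. Math. Soc.}, 270 (2021).

\bibitem{MMY} S.-M. Ma, J. Ma, Y.-N. Yeh, $\gamma$-positivity and partial $\gamma$-positivity of descent-type polynomials, \textit{J. Combin. Theory Ser. A}, 167 (2019), 257--293.

\bibitem{MMYY} S.-M. Ma, J. Ma, J. Yeh, Y.-N. Yeh, Excedance-type polynomials and gamma-positivity, arXiv preprint, 2021.

\bibitem{MMS} K. M\'esz\'aros, A.H. Morales, J. Striker, On flow polytopes, order polytopes, and certain faces of the alternating sign matrix polytope, \textit{Discrete Comput. Geom.}, 62 (2019), 128--163.

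\bibitem{Nak} H. Nakajima, Affine torus embeddings which are complete intersections, \textit{Tohoku Math. J.}, 38 (1986), 85--98.

\bibitem{PPP} Y. Palu, V. Pilaud, P.-G. Plamondon, Non-kissing complexes and tau-tilting for gentle algebras, \textit{Mem. Amer. Math. Soc.}, 274 (2021).

\bibitem{Pla} P.-G. Plamondon, $\tau$-tilting finite gentle algebras are representation-finite, \textit{Pacific J. Math.}, 302 (2019), 709--716.

\bibitem{RW} V. Reiner, V. Welker, On the Charney--Davis and Neggers--Stanley conjectures, \textit{J. Combin. Theory Ser. A}, 109 (2005), 247--280.

\bibitem{St86} R.P. Stanley, Two poset polytopes, \textit{Discrete Comput. Geom.}, 1 (1986), 9--23.

\bibitem{EC1} R.P. Stanley, \textit{Enumerative Combinatorics, Volume 1}, second edition, Cambridge University Press, 2012.

\bibitem{Ste} J.R. Stembridge, Counterexamples to the poset conjectures of Neggers, Stanley, and Stembridge, \textit{Trans. Amer. Math. Soc.}, 359 (2007), 1115--1128.

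\end{thebibliography}

\end{document}
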